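# Tensor Clustering with Planted Structures: Exact Statistical Limits at Every Shape and Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorems of Luo and Zhang give the exponents of the statistical limits of constant and rank-one high-order clustering (CHC and ROHC) when all modes have the same size. We determine all four limits, for detection and exact recovery in both models, with exact constants. The results hold for every fixed order and all sizes $1\le k_i\le n_i$, with no sparsity or balance assumption. Detection is governed by one variational formula, which bounds the minimax error from both sides in finite samples. It follows from a dimension-free theorem: for independent homogeneous factors, the Kullback–Leibler divergence of a noisy rank-one tensor from pure noise is determined by the divergences of the factors, up to a factor $1+\varepsilon$ in signal strength and an additive constant.

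## 1. Introduction

The modes of a data array rarely resemble each other. In an array indexed by genes, tissues and individuals, a cluster may involve a tiny fraction of the genes, a few tissues, and half of the individuals. Existing sharp results for finding such a cluster treat sparse and dense factors by different methods, and usually require modes of comparable size.

This paper treats all these cases together. For a fixed order $d\ge2$, we observe
$$\mathcal Y=\mathcal X+\mathcal Z\in\mathbb R^{n_1\times\cdots\times n_d},$$
where $\mathcal Z$ has independent $N(0,1)$ entries.

### 1.1. Problem Formulations

We use the two models of Luo and Zhang (2022).

- **CHC.** $\mathcal X=\lambda'\mathbf 1_{I_1}\circ\cdots\circ\mathbf 1_{I_d}$, with $|I_i|=k_i$ and $\lambda'\ge\lambda$.
- **ROHC.** $\mathcal X=\mu'v_1\circ\cdots\circ v_d$, with $v_i\in\mathcal V_{n_i,k_i}$ and $\mu'\ge\mu$.

Here $\mathcal V_{n,k}$ consists of the unit vectors in $\mathbb R^n$ that have between $k/C_1$ and $k$ nonzero entries, each of magnitude in $[k^{-1/2},C_2k^{-1/2}]$. The constants $C_1,C_2>1$ are fixed. We measure signal strength by
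$$t=\lambda^2\prod_i k_i\quad\text{(CHC)},\qquad t=\mu^2\quad\text{(ROHC)}.$$

The detection risk $\mathcal E_D(t)$ is the smallest sum of type I and worst-case type II errors for testing $\mathcal X=0$ against the model. The recovery risk $\mathcal E_R(t)$ is the smallest worst-case probability of failing to output the supports of all $d$ factors. A task is solved *reliably* if its risk tends to zero.

### 1.2. Main Results

Theorems 1 and 2 of Luo and Zhang (2022) concern $n_i=n$, $k_i=n^{\alpha+o(1)}$, and signal entries of size $n^{-\beta+o(1)}$. They place the statistical limit of CHC detection at $\beta=(d\alpha-d/2)\vee(d-1)\alpha/2$, and the other three limits at $\beta=(d-1)\alpha/2$. We replace these exponents by exact thresholds for arbitrary sizes.

For a unit vector $v\in\mathbb R^n$, let $x_v$ be a uniformly random permutation of $v$ in CHC, and a uniformly random signed permutation of $v$ in ROHC. Let $\xi$ be its first coordinate, and let $Z\sim N(0,1)$ be independent of $\xi$. Define
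$$G_v(r)=n\,\mathrm{KL}\big(\sqrt r\,\xi+Z\,\big\|\,Z\big),\qquad G_v^*(q)=\sup_{r\ge0}\{rq/2-G_v(r)\},$$
$$H_{v_1,\dots,v_d}(t)=\sup_{q\in[0,1]^d}\Big\{\frac t2\prod_{i}q_i-\sum_{i}G^*_{v_i}(q_i)\Big\}.\tag{1}$$
Each $G_v$ is a one-dimensional integral. In CHC, let $H$ be (1) with the *flat* vectors $v_i=\mathbf 1_{[k_i]}/\sqrt{k_i}$. In ROHC, let $H$ be the infimum of (1) over $v_i\in\mathcal V_{n_i,k_i}$.

**Theorem 1 (Informal: Detection).** *In both models, along any sequence of sizes and for any fixed $\varepsilon\in(0,1)$:*

1. *reliable detection is impossible if $H((1+\varepsilon)t)$ is bounded;*
2. *reliable detection is possible if $H((1-\varepsilon)t)\to\infty$.*

Put $w_i=k_i\log(n_i/k_i)$. Let $z_j=n_j-k_j$ in CHC and $z_j=n_j$ in ROHC.

**Theorem 2 (Informal: Recovery).** *In both models, the sharp threshold for exact recovery is*
$$t_R=\max\Big\{2\sum_iw_i,\ \max_{j:\,z_j\ge1}2k_j\big(\sqrt{\log k_j}+\sqrt{\log z_j}\big)^2\Big\}.\tag{2}$$

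### 1.3. Comparison with Earlier Limits and Our Contributions

**(Range)** The detailed statistical results of Luo and Zhang assume $k_i\to\infty$ and $k_i/n_i\to0$, and their bounds match for balanced clusters. Here each mode may be bounded, sparse, dense or full, independently of the others. In particular, we cover clusters that are sparse in only some modes, a case they list as future work.

**(Precision)** Their only sharp constant is for CHC detection, under conditions that include $w_1\asymp\cdots\asymp w_d$. We obtain the constant in all four problems, and our detection bounds are nonasymptotic.

**(Phase transitions)** In their ROHC diagram, detection and recovery have the same limit. For equal sizes and $0<\alpha<1$, the constants in fact differ exactly when $\alpha>\big(\frac{d-1}{d+1}\big)^2$. For unequal sizes, the two limits can differ by a polynomial factor.

**(Proof techniques)** We use no truncated second moment. The detection results come from Theorem 5, whose error terms do not depend on the dimensions or on the priors.

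The computational statements in their theorems are not changed by this paper.

### 1.4. Related Literature

For matrices, Butucea and Ingster (2013) found the sharp detection boundary of a sparse balanced block. Butucea, Ingster and Suslina (2015) proved (2) for sparse CHC with $d=2$. Knight and Chhor (2026) determined the matrix detection rate up to constants for all sizes, and asked for an extension to tensors. Goswami and Mukherjee (2026) study the sharp minimax risk in sparse submatrix detection and comment on subtensors.

Formulas of type (1) are known for the mutual information when the dimensions grow proportionally and the priors are fixed. See Lesieur et al. (2017), Miolane (2017), Barbier, Macris and Miolane (2017), and Chen, Mourrat and Xia (2022). Barbier, Macris and Rush (2020) allow slowly vanishing densities for matrices. Niles-Weed and Zadik (2020) prove an all-or-nothing law for sparse symmetric tensors.

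These approximations have errors that are small relative to the dimension or the entropy. Detection depends on whether a divergence stays bounded, so it has required separate arguments, as in El Alaoui and Jordan (2018) and Chen (2019).

Our use of joint convexity in the signal strengths follows Chen, Mourrat and Xia (2022). Concentrating overlaps by adding weak side channels is also standard in that literature. The new step is to run this argument at the scale of the divergence itself.

### 1.5. Organization

Section 2 fixes notation. Sections 3 and 4 state the recovery and detection results. Section 5 proves the dimension-free formula, and Section 6 discusses what remains open. The other proofs are in the appendices.

## 2. Notation and Definitions

All norms are Euclidean. We write $\rho_i=k_i/n_i$, and $Z$ denotes standard Gaussian noise of the appropriate dimension. Constants $C$ may change from line to line and never depend on the sizes or on $t$.

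For a random unit vector $x$, let $F_x(r)=\mathrm{KL}(\sqrt r\,x+Z\,\|\,Z)$. We call $x$ *homogeneous* if it is uniform on an orbit of a compact group of orthogonal matrices. The vectors $x_v$ are homogeneous, and so are outer products of independent homogeneous vectors.

The functions $F_x$ and $G_v$ are convex, vanish at $0$, and have derivative in $[0,1/2]$ (Guo, Shamai and Verdú, 2005). For any such $F$, the function $F^*(q)=\sup_{r\ge0}\{rq/2-F(r)\}$ is nonnegative and nondecreasing, and
$$F(r)=\max_{q\in[0,1]}\{rq/2-F^*(q)\}.$$

Let $\mathsf H[F_1,\dots,F_d]$ denote (1) with $F_i^*$ in place of $G_{v_i}^*$. It is convex and nondecreasing in $t$, and vanishes at $0$. Maximizing first over $q_1$ gives
$$\mathsf H[F_1,\dots,F_d](t)=\sup_{q_2,\dots,q_d}\Big\{F_1\Big(t\prod_{i\ge2}q_i\Big)-\sum_{i\ge2}F_i^*(q_i)\Big\}.\tag{3}$$
Applying (3) to one mode at a time, we see that if $F_i(r)\le\tilde F_i(ar)+b$ for all $i$ and $r$, then
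$$\mathsf H[F_1,\dots,F_d](t)\le\mathsf H[\tilde F_1,\dots,\tilde F_d](a^dt)+db.\tag{4}$$
We also use that $aF(r)\le F(ar)$ for $a\ge1$ whenever $F$ is convex and $F(0)=0$.

## 3. High-order Cluster Recovery: Statistical Limits

**Theorem 3 (Exact Threshold for CHC and ROHC Recovery).** *Fix $\varepsilon\in(0,1)$ and take any sequence of sizes with $t_R\to\infty$. If $t\le(1-\varepsilon)t_R$, then $\mathcal E_R(t)\to1$. If $t\ge(1+\varepsilon)t_R$, then $\mathcal E_R(t)\to0$.*

The first term of (2) is the cost of locating the cluster approximately. The second is the cost of classifying every index of one mode once the other factors are known. The proof is in Appendix A.

## 4. High-order Cluster Detection: Statistical Limits

### 4.1. CHC and ROHC: Arbitrary Sizes

**Theorem 4 (Minimax Detection Risk).** *For every $\varepsilon\in(0,1)$ there is $C=C(\varepsilon,d,C_1,C_2)$ such that, in both models, for all $1\le k_i\le n_i$ and $t>0$,*
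$$C^{-1}\exp\{-H((1+\varepsilon)t)\}\ \le\ \mathcal E_D(t)\ \le\ C\exp\{-H((1-\varepsilon)t)/C\}.$$

This contains Theorem 1. The proof is in Appendix B.

**Remark 1.** In CHC, $G_{v_i}^*(\rho_i)=0$ and $G_{v_i}^*(1)\le w_i+k_i$. The choice $q_i=\rho_i$ for all $i$ gives the sum-test condition of Luo and Zhang. For sparse clusters, the choice $q_i=1$ gives their scan condition.

Both can be far from optimal. Take $n_i=n$ and $(k_1,k_2,k_3)=(n^{0.1},n^{0.4},n^{0.9})$. The better of the two conditions requires $\lambda^2\gtrsim n^{-0.5}\log n$, whereas $q=(1,1,\rho_3)$ shows that $\lambda^2\ge Cn^{-0.9}\log n$ suffices.

### 4.2. ROHC: Explicit Thresholds

Call $t_D$ the *sharp detection threshold* if, for every fixed $\varepsilon>0$, reliable detection is possible for $t\ge(1+\varepsilon)t_D$ and impossible for $t\le(1-\varepsilon)t_D$.

**Corollary 1.** *Consider ROHC.*

1. *If all $\rho_i\to0$ and the two largest $w_i$ have the same order, then $t_D=2\sum_iw_i$.*
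2. *Suppose $\rho_i\to0$ for $i\ge2$ and $\sum_{i\ge2}w_i=o(k_1^2/n_1)$, where $k_1=n_1$ is allowed. Then $t_D=2\big(n_1\sum_{i\ge2}w_i\big)^{1/2}$.*

**Remark 2.** For equal sizes with $k=n^{\alpha+o(1)}$ and $0<\alpha<1$,
$$t_D\sim2d(1-\alpha)k\log n,\qquad t_R\sim2\max\{d(1-\alpha),(1+\sqrt\alpha)^2\}\,k\log n.$$
These separate at $\alpha=\big(\frac{d-1}{d+1}\big)^2$.

For $n_i=n$, $k_1=n^{0.9}$ and $k_2=\dots=k_d=n^{0.1}$, we get $t_D=n^{0.55+o(1)}$ and $t_R=n^{0.9+o(1)}$. Thus the equal sizes used in the proof of Theorem 10 of Luo and Zhang cannot simply be dropped.

## 5. A Dimension-free Formula for the Divergence

**Theorem 5 (Tensorization).** *Let $x_1,\dots,x_d$ be independent homogeneous unit vectors of arbitrary dimensions. Put $F=F_{x_1\circ\cdots\circ x_d}$ and $\mathsf H=\mathsf H[F_{x_1},\dots,F_{x_d}]$. For all $t\ge0$ and $\varepsilon\in(0,1)$,*
$$\mathsf H(t)\le F(t)\le\mathsf H((1+\varepsilon)t)+C_d\,\varepsilon^{-21},$$
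*where $C_d$ depends only on $d$.*

It suffices to prove the case $d=2$. Applied to $x_1$ and $x'=x_2\circ\cdots\circ x_d$, that case compares $F(t)$ with $\sup_q\{F_{x'}(tq)-F_{x_1}^*(q)\}$, by (3). Induction, with $\varepsilon/(2d)$ at each step, gives the general statement.

From now on $d=2$, $F_i=F_{x_i}$, and all constants are absolute.

### 5.1. The Interpolating Experiment

Put $x_0=x_1\circ x_2$. For $h=(h_0,h_1,h_2)\in[0,\infty)^3$, observe $Y(h)=(Y_a(h_a))_{a=0,1,2}$. Here $Y_a(s)=sx_a+B_a(s)$, and the $B_a$ are independent standard Brownian motions. The likelihood ratio against pure noise is
$$L(h)=\mathbb E_{x'}\exp\sum_a\big(\langle Y_a(h_a),x_a'\rangle-h_a/2\big),$$
where $x'$ is an independent copy of $x=(x_0,x_1,x_2)$. Define
$$K=\mathbb E\log L,\qquad m_a=\mathbb E[x_a\mid Y(h)],\qquad M_a=\|m_a\|^2,\qquad q_a=\mathbb EM_a,$$
and let $\Sigma_{ab}=\mathrm{Cov}(x_a,x_b\mid Y(h))$. Then
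$$K(t,0,0)=F(t),\qquad K(0,s_1,s_2)=F_1(s_1)+F_2(s_2).$$

Let $e_0,e_1,e_2$ be the coordinate vectors. The derivative identities below are standard (Guo, Shamai and Verdú, 2005; Payaró and Palomar, 2009).

**Lemma 1.**

- (a) *$\partial_aK=q_a/2$ and $\partial_bq_a=\mathbb E\|\Sigma_{ab}\|^2$. The function $K$ is convex, and each $q_a$ is nondecreasing in every coordinate.*
- (b) *If $h\le h'$, then $\mathbb E\|m_a(h')-m_a(h)\|^2=q_a(h')-q_a(h)$.*
- (c) *With $J=\int_0^sM_a(h+ue_a)\,du$, the variable $\log L(h+se_a)-\log L(h)-J/2$ has mean zero and variance $\mathbb EJ$.*
- (d) *$\operatorname{Var}\log L(h)\le h\cdot q(h)$.*

*Proof.* The endpoint $Y(h)$ is sufficient for the paths up to $h$. Hence $m_a$ is a martingale, which gives (b).

Vary $h_b$ with the other coordinates fixed. The innovation $\tilde B=Y_b-\int m_b$ is a Brownian motion, and Itô's formula gives
$$d\log L=\langle m_b,d\tilde B\rangle+\tfrac12M_b\,dh_b,\qquad dm_a=\Sigma_{ab}\,d\tilde B.$$
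This proves (c) and the identities in (a). For conditionally independent posterior samples $x',x''$, put $R_a=\langle x_a'-m_a,x_a''-m_a\rangle$. Then $\mathbb E\|\Sigma_{ab}\|^2=\mathbb ER_aR_b$, so the Hessian of $K$ is positive semidefinite.

For (d), write $B_a(h_a)=\sqrt{h_a}Z_a$. The gradient of $\log L$ in $Z_a$ is $\sqrt{h_a}\,m_a$. By homogeneity, the conditional law of $\log L$ given $x$ does not depend on $x$. The Gaussian Poincaré inequality, applied conditionally on $x$, now gives (d). ∎

### 5.2. Proof of the Lower Bound

At $h=(0,s_1,s_2)$ the two factors are observed independently, so $q_0=q_1q_2$. Also $q_i=2F_i'(s_i)$, so $F_i^*(q_i)=s_iq_i/2-F_i(s_i)$. Since $K$ lies above its tangent plane at this point,
$$F(t)\ge tq_1q_2/2-F_1^*(q_1)-F_2^*(q_2).$$

As $s_i$ grows, $q_i$ moves continuously from $2F_i'(0)$ toward $1$. Smaller values of $q_i$ cannot improve the right side, because $F_i^*$ vanishes on $[0,2F_i'(0)]$. The value $q_i=1$ follows by a limit, because $F_i^*$ is nondecreasing. Hence $F(t)\ge\mathsf H(t)$. ∎

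### 5.3. Proof of the Upper Bound

We first treat points at which $F$ does not grow too quickly. The plan is to find a point near $(t,0,0)$ where $q_0$ is not much larger than $q_1q_2$, and to use the tangent plane there.

**Lemma 2.** *Let $W=F(t)$ exceed a large absolute constant, and put $\delta=W^{-1/21}$. If $F((1+\delta)t)\le2W$, then $\mathsf H(t)\ge(1-C\delta)W$.*

*Proof.* We may assume $\mathsf H(t)\le W$.

**Step 1: choice of scales.** Put $r_0=t$, and choose $r_1,r_2$ with $F_i(r_i)=W$. Then $2W/r_i\le1$. Since $F_i(s)\ge sW/r_i$ for $s\ge r_i$, we have $F_i^*(2W/r_i)\le W$. Therefore $W\ge\mathsf H(t)\ge2tW^2/(r_1r_2)-2W$, that is,
$$\frac t{r_1r_2}\le\frac3{2W}.\tag{5}$$

Let $r=(r_0,r_1,r_2)$ and $h(\tau)=(t,0,0)+\tau r$. The function $K$ is at most $2W$ at both $((1+\delta)t,0,0)$ and $(0,r_1,r_2)$. Their convex combination with weights $1-\delta/3$ and $\delta/3$ is coordinatewise at least $h(\delta/3)$. Thus $K(h(\delta/3))\le2W$.

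The convex function $\tau\mapsto K(h(\tau))$ is at least $W$ and has derivative $r\cdot q/2$. Hence $r\cdot q(h(\delta/6))\le\Lambda:=12W/\delta$. By Lemma 1(a) and (d),
$$r\cdot q(h')\le\Lambda,\qquad\operatorname{Var}\log L(h')\le2\Lambda\qquad\text{for all }h'\le h(\delta^2).\tag{6}$$

**Step 2: concentration.** Divide $[0,\delta^2]$ into $N=\lceil\delta^{-6}\rceil$ intervals of length $\Delta=\delta^2/N$. On one of them, say $[\tau,\tau+\Delta]$, the quantity $r\cdot q$ increases by at most $\Lambda/N$. Write $h=h(\tau)$ and $q_a=q_a(h)$.

For $h\le h'\le h+\Delta r$, Lemma 1(b) and the Cauchy–Schwarz inequality give
$$r_a\,\mathbb E|M_a(h')-M_a(h)|\le2\Lambda/\sqrt N.\tag{7}$$
Let $J_a=\int_0^{\Delta r_a}M_a(h+ue_a)\,du$. By Lemma 1(c) and (6), $\operatorname{Var}J_a\le C\Lambda$. By (7), $\mathbb E|J_a/\Delta-r_aM_a(h)|\le2\Lambda/\sqrt N$. Combining these bounds and using $W=\delta^{-21}$, we get
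$$r_a\,\mathbb E|M_a(h')-q_a|\le C\Big(\frac\Lambda{\sqrt N}+\frac{\sqrt\Lambda}\Delta\Big)\le C\delta^2W\tag{8}$$
for all such $h'$ and $a=0,1,2$.

Along the segment from $h$ to $h+\Delta r_2e_2$, the function $q_1$ increases by at most $\Lambda/(Nr_1)$. By Lemma 1(a), some $h'$ on this segment satisfies
$$r_1r_2\,\mathbb E\|\Sigma_{12}(h')\|^2\le\Lambda/\delta^2\le C(\delta^2W)^2.\tag{9}$$

**Step 3: factorization.** Fix this $h'$. By Markov's inequality, there is an outcome on which (9) and the three bounds (8) hold without expectations, with a larger $C$. On that outcome $r_iM_i\le CW/\delta$ for $i=1,2$. Since $m_0=m_1\circ m_2+\Sigma_{12}$,
$$r_1r_2M_0\le\Big(\sqrt{r_1M_1\,r_2M_2}+\sqrt{r_1r_2}\,\|\Sigma_{12}\|\Big)^2\le r_1r_2\,q_1q_2+C\delta W^2.$$
Multiply by $t/(r_1r_2)$, use (5), and use $t|M_0-q_0|\le C\delta^2W$. This gives the deterministic inequality
$$tq_0\le tq_1q_2+C\delta W.\tag{10}$$

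**Step 4: the tangent plane.** By convexity at $h$, for all $s_1,s_2\ge0$,
$$F_1(s_1)+F_2(s_2)\ge K(h)-h\cdot q/2+(s_1q_1+s_2q_2)/2.$$
Here $K(h)\ge W$ and $h\cdot q=tq_0+\tau\,r\cdot q\le tq_0+12\delta W$. Optimizing over $s_1,s_2$ and applying (10),
$$tq_1q_2/2-F_1^*(q_1)-F_2^*(q_2)\ge(1-C\delta)W.\qquad∎$$

We remove the growth condition by the argument of Borel's growth lemma. We may assume $F(t)\ge C'\varepsilon^{-21}$ for a large absolute constant $C'$. Put $t_0=t$ and
$$t_{j+1}=t_j\big(1+F(t_j)^{-1/21}\big),$$
and stop at the first $j$ with $F(t_{j+1})\le2F(t_j)$.

Until then $F$ more than doubles at every step, so $t_j\le t\exp\{CF(t)^{-1/21}\}$. Since $F(s)\le s/2$, the process must stop. At the stopping point, Lemma 2 applies with $\delta\le F(t)^{-1/21}$. For $C'$ large, convexity gives
$$\mathsf H((1+\varepsilon)t)\ge\mathsf H\Big(\frac{t_j}{1-C\delta}\Big)\ge\frac{\mathsf H(t_j)}{1-C\delta}\ge F(t_j)\ge F(t).$$
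This completes the proof of Theorem 5. ∎

## 6. Discussion and Future Work

Theorems 3 and 4 give the statistical limits of CHC and ROHC for arbitrary sizes. Theorem 5 also applies to other cluster families, such as cyclic intervals in a time mode, because it uses only homogeneity.

Below the detection threshold we prove that the risk stays away from zero. We do not determine its limit, which Luo and Zhang show to be one in the regimes they treat. Boundedness of $H$ alone cannot force this limit to be one, since the sum test may keep a constant advantage. The exponent $21$ is not optimized. Our procedures are in general computationally expensive, and polynomial-time limits at the same precision are not addressed here.

## Appendix A. Proofs of the Statistical Bounds for Recovery

In CHC, a mode with $k_i=n_i$ can be summed out and rescaled. This is a sufficient reduction and preserves $t$, so we assume there is no such mode. The arguments below remain valid if only one mode is left.

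Put $w=\sum_iw_i$ and $\kappa=\sum_ik_i$. Since $t_R\to\infty$ and $t_R\ge2k_i\log k_i$, we have $\kappa=o(t_R)$. Passing to subsequences, we assume that the same term always attains (2), and that each $k_i$ is bounded or tends to infinity.

### A.1. Lower Bound in Theorem 3

Suppose first that $t_R=2w$. Take the uniform prior on products of permuted flat vectors. There are at least $e^w$ possible supports. The log-likelihood ratio of the true signal against noise is $N(t/2,t)$. Splitting according to whether it exceeds $(1-\varepsilon/2)w$, any estimator succeeds with probability at most
$$\mathbb P\{N(t/2,t)>(1-\varepsilon/2)w\}+e^{-\varepsilon w/2}\to0.$$

Now suppose that mode $j$ attains (2), so that $n_j\to\infty$. Fix and reveal the other factors. What remains is a vector with mean $a=\sqrt{t/k_j}$ on $k_j$ random positions and mean zero elsewhere. The Bayes rule selects the largest coordinates.

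The maximum of $p$ independent standard normals is $\sqrt{2\log p}+O_P(1)$, uniformly in $p\ge1$. Moreover,
$$a\le\sqrt{1-\varepsilon}\,\big(\sqrt{2\log k_j}+\sqrt{2\log z_j}\big),$$
and the bracket diverges. So some null coordinate exceeds some signal coordinate with probability tending to one. This covers CHC, and ROHC with $k_j\le n_j/2$.

For ROHC with $k=k_j>n_j/2$, fix $c\in(0,1/4)$ with $1-c\ge1/C_1$ and $1+3c\le C_2^2$. Reserve $\lfloor k/2\rfloor$ known coordinates. Among the others, place $k-\lfloor k/2\rfloor-\lfloor ck\rfloor$ entries equal to $k^{-1/2}$ at random. Give the reserved coordinates the common value that makes the norm one.

For large $k$ this vector lies in $\mathcal V_{n_j,k}$. The numbers of unknown nonzero entries and of zero entries are both of order $n_j$, so the same argument applies. ∎

### A.2. Upper Bound in Theorem 3

We may take $t=(1+\varepsilon)t_R$. Let $\nu^2=(1+\varepsilon/2)t_R$. Let $\mathcal U_i$ be the set of unit vectors in $\mathbb R^{n_i}$ whose nonzero entries have magnitude at least $k_i^{-1/2}$. A *candidate* is a product $u_1\circ\cdots\circ u_d$ with $u_i\in\mathcal U_i$. A *box* is a product of index sets.

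**Step 1: approximate recovery.** Suppose $\mathcal Y=\mu'X+\mathcal Z$, where $X$ is a candidate with support box $S$ and $\mu'\ge\nu$. We construct a candidate $\hat X$ with $\langle\hat X,X\rangle\to1$ in probability, uniformly in $X$ and $\mu'$.

On a box with sides at most $k_i$, the supremum of $\langle\mathcal Z,U\rangle$ over rank-one tensors $U$ of norm at most one has mean $O(\sqrt\kappa)=o(\nu)$, by the usual net argument. For a candidate $U$, put $D(U)=\|U\mathbf 1_{S^c}\|^2$. We claim that, uniformly in $U$,
$$\langle\mathcal Z,U\mathbf 1_{S^c}\rangle\le D(U)\sqrt{2w}+o_P(\nu).\tag{11}$$

Fix $y\in(0,1]$. If $D(U)\le y$, then $u_i$ has at most $yk_i$ nonzero entries outside the true support. Such candidates therefore have at most $\exp\{yw+O(\kappa)\}$ support boxes.

For each box, the supremum of the left side of (11) over these candidates is $\sqrt y$-Lipschitz in $\mathcal Z$. By Jensen's inequality its mean is $O(\sqrt\kappa)$. Gaussian concentration and a union bound give $y\sqrt{2w}+o_P(\nu)$ for the maximum over boxes. Taking $y$ in an arbitrarily fine finite grid proves (11).

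Put $\zeta=(\kappa\nu^2)^{1/4}$, so that $\sqrt\kappa=o(\zeta)$ and $\zeta=o(\nu)$. Call $U$ *admissible* if
$$\langle\mathcal Y,U\mathbf 1_{T^c}\rangle\ge\nu\|U\mathbf 1_{T^c}\|^2-\zeta\quad\text{for every box }T.$$
The true $X$ is admissible with probability tending to one, because $X$ and $X\mathbf 1_T$ are rank-one and supported in $S$.

Let $\hat X$ maximize $\langle\mathcal Y,U\rangle$ over admissible candidates. Taking $T=S$ and using (11) gives $(\nu-\sqrt{2w})D(\hat X)\le o_P(\nu)$. Hence $D(\hat X)\to0$ and $\langle\mathcal Z,\hat X\rangle\le o_P(\nu)$. Now $\langle\mathcal Y,\hat X\rangle\ge\langle\mathcal Y,X\rangle$ yields $\mu'\langle\hat X,X\rangle\ge\mu'-o_P(\nu)$. In particular, every factor is estimated consistently up to sign.

**Step 2: exact recovery of mode $j$.** Vectors in $\mathcal U_j$ with different supports are at distance at least $k_j^{-1/2}$. So Step 1 already recovers the support if $k_j$ is bounded.

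If $k_j\to\infty$, we use the withholding idea of Hajek, Wu and Xu (2017). Choose a constant $R$ with $(1+\varepsilon)(1-2/R)\ge1+\varepsilon/2$. Assign the indices of mode $j$ independently and uniformly to $R$ groups. By Chebyshev's inequality, with probability tending to one each group carries at most $2/R$ of the squared norm of the unit factor $v_j$.

For each group, replace its slices by fresh noise and apply Step 1. This is valid because the renormalized factor lies in $\mathcal U_j$ and the remaining signal has norm at least $\nu$. Contract each withheld slice against the estimated factors of the other modes.

Conditionally on these estimates, each result is Gaussian with variance one. Its mean is zero off the support. Put $A=\sqrt{2\log k_j}+\sqrt{2\log z_j}$. With probability tending to one, all means on the support have magnitude at least $(1+\varepsilon/4)A$.

Select the indices whose statistic exceeds $\sqrt{2\log z_j}+\varepsilon A/8$ in magnitude. There are at most $z_j$ null indices and at most $k_j$ signal indices. The probability of any error is thus at most $3e^{-\varepsilon^2A^2/128}+o(1)\to0$. ∎

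## Appendix B. Proofs of the Statistical Bounds for Detection

Fix $\delta\in(0,1/2)$. In B.1–B.3, constants may depend on $\delta,d,C_1,C_2$.

### B.1. From Divergence to Risk

**Lemma 3.** *Let $x$ be homogeneous, and let $R(t)$ be the optimal sum of errors for testing $Z$ against $\sqrt t\,x+Z$. Then*
$$R(t)\ge\tfrac12e^{-F_x(t)},\qquad R((1+\delta)^3t)\le e^{8-\delta^2F_x(t)/8}.$$

*Proof.* The first bound is the Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6).

For the second, write $F=F_x$. We may assume $F(t)\ge64/\delta$. Since $\int_t^{(1+\delta)t}F'/F^2\le1/F(t)$, some $s\in[t,(1+\delta)t]$ satisfies
$$\frac{sF'(s)}{F(s)^2}\le\frac2{\delta F(t)}.$$
Let $L$ be the likelihood ratio at strength $s$, and consider the convex set $A=\{\log L\le F(s)/2\}$. Markov's inequality gives $\mathbb P(Z\notin A)\le e^{-F(t)/2}$.

Under the alternative, $\operatorname{Var}\log L\le2sF'(s)$, as in Lemma 1(d). Chebyshev's inequality gives $\mathbb P(\sqrt s\,x+Z\in A)\le1/2$. By homogeneity this holds for each fixed $x$ in the orbit.

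Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality for convex sets (Ehrhard, 1983) shows that $\psi(u)=\Phi^{-1}(\mathbb P(ux+Z\in A))$ is concave. We have $\psi(0)\ge\sqrt{F(t)}/2$ and $\psi(\sqrt s)\le0$. Therefore $\psi((1+\delta)\sqrt s)\le-\delta\sqrt{F(t)}/2$.

So the test that accepts on $A$ has risk at most $2e^{-\delta^2F(t)/8}$ at strength $(1+\delta)^2s$. Finally, $R$ is nonincreasing, since the observer can add noise. ∎

### B.2. Reduction to One Coordinate

Write $x\succeq y$ if, for every $j$, the sum of the $j$ largest magnitudes in $x$ is at least the corresponding sum for $y$. In that case $y$ lies in the convex hull of the signed permutations of $x$. If both vectors are nonnegative, then $y$ is also coordinatewise below a point in the convex hull of the permutations of $x$ (Marshall, Olkin and Arnold, 2011).

Put $\gamma=(1-(1+\delta)^{-2})/C_2^2$. Call $v\in\mathcal V_{n,k}$ *regular* if at least $\gamma k$ of its coordinates attain its largest magnitude. Flat vectors are regular.

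**Lemma 4.**

- (a) *For each $v\in\mathcal V_{n,k}$ there is a regular $v'\in\mathcal V_{n,k}$ with $|v'|\le(1+\delta)|v|$ coordinatewise.*
- (b) *There is a set of at most $C$ regular vectors such that every regular $v'$ satisfies $v'\succeq(1-\delta)\bar v$ for some member $\bar v$.*
- (c) *Let $v$ be regular and $k\ge C$. If $\tilde x$ consists of $n$ independent copies of the first coordinate of $x_v$, then $\tilde x\succeq(1-\delta)v$ with probability at least $1-\delta$.*

*Proof.* (a) Put $v'_\ell=\min\{(1+\delta)|v_\ell|,b\}$. By continuity, some $b\in[k^{-1/2},\|v\|_\infty]$ gives $\|v'\|=1$, and then $v'\in\mathcal V_{n,k}$. The coordinates with $v_\ell'<b$ carry at most $(1+\delta)^{-2}$ of $\|v\|^2$. Each other coordinate carries at most $C_2^2/k$, so there are at least $\gamma k$ of them.

For (b) and (c), consider vectors with $\|x\|_\infty\le C_2k^{-1/2}$. Put $N_x(u)=\#\{\ell:\sqrt k|x_\ell|>u\}$ and
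$$\varphi_x(y)=\int_0^{C_2}\min\{y,N_x(u)/k\}\,du,\qquad y\in[0,1].$$
This function is concave and $C_2$-Lipschitz, and $\sqrt k\,\varphi_x(j/k)$ is the sum of the $j$ largest magnitudes in $x$.

If $v$ is regular, then $\varphi_v$ is linear on $[0,\gamma]$ and at least $\gamma$ on $[\gamma,1]$. Hence $\|\varphi_x-\varphi_v\|_\infty\le\delta\gamma$ implies $\varphi_x\ge(1-\delta)\varphi_v$, first on $[\gamma,1]$ and then on $[0,\gamma]$ by concavity. Since $v$ has at most $k$ nonzero entries, this gives $x\succeq(1-\delta)v$.

Part (b) follows because the $C_2$-Lipschitz functions vanishing at $0$ form a totally bounded set. In (c), $N_{\tilde x}(u)$ is binomial with mean $N_v(u)\le k$. So $\mathbb E\|\varphi_{\tilde x}-\varphi_v\|_\infty\le C_2/\sqrt k$, and Markov's inequality applies. ∎

**Lemma 5.** *For every $v$, we have $G_v\le F_{x_v}$. If $v$ is flat in CHC or regular in ROHC, then $F_{x_v}(r)\le G_v((1-\delta)^{-3}r)+C$.*

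*Proof.* The difference $F_{x_v}(r)-G_v(r)$ is the divergence of $\sqrt r\,x_v+Z$ from the product of its marginals. It is therefore nonnegative. By data processing it is at most
$$\mathrm{KL}(x_v\|\tilde x)=-\log\mathbb P(\tilde x\text{ lies in the orbit of }v).$$
If $v$ has $p\le k$ nonzero entries, this probability is at least $\frac{n!}{(n-p)!\,n^p}(1-p/n)^{n-p}\ge e^{-2p}$. This settles bounded $k$.

For large $k$, let $L$ be the likelihood ratio of $\sqrt r\,x_v+Z$. The function $x\mapsto\mathbb E\log L(\sqrt r\,x+Z)$ is convex and invariant under the relevant permutations. In CHC it is also coordinatewise nondecreasing. It is thus at least $F_{x_v}(r)$ whenever $x\succeq v$, with $x\ge0$ in CHC.

Apply the variational inequality $\mathrm{KL}(P\|Q)\ge\mathbb E_Pg-\log\mathbb E_Qe^g$ with $g=\log((1+L)/2)$. Take $P$ to be the law of $\sqrt r\,\tilde x/(1-\delta)+Z$, and $Q$ the law of $Z$. By Lemma 4(c),
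$$G_v((1-\delta)^{-2}r)\ge(1-\delta)F_{x_v}(r)-\log2.$$
Convexity of $G_v$ finishes the proof. ∎

### B.3. Proof of Theorem 4

Choose $\delta$ sufficiently small in terms of $\varepsilon$ and $d$.

**Lower bound.** Take flat $v_i$ in CHC, or regular $v_i$ in ROHC, and use the prior $x=x_{v_1}\circ\cdots\circ x_{v_d}$. Theorem 5, Lemma 5 and (4) give
$$F_x(t)\le H_{v_1,\dots,v_d}\big((1+\delta)(1-\delta)^{-3d}t\big)+C.\tag{12}$$
With Lemma 3, this settles CHC.

In ROHC, let the $v_i$ be arbitrary and take $v_i'$ from Lemma 4(a). The scalar log-likelihood ratio defining $G_{v_i'}(r)$ is even and convex. Using it as $g$ in the variational inequality gives $G_{v_i'}(r)\le G_{v_i}((1+\delta)^2r)$. Apply (12) to the $v_i'$, then (4) and Lemma 3, and optimize over the $v_i$.

**Upper bound.** For any $v_1,\dots,v_d$ and the corresponding prior $x$, Theorem 5 and Lemma 5 give $F_x\ge H_{v_1,\dots,v_d}\ge H$. By Lemma 3, the likelihood ratio test at strength $s$, which rejects when $L>1$, has risk at most
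$$e^8\exp\{-\delta^2H((1+\delta)^{-3}s)/8\}.\tag{13}$$
Its type II error is constant on the orbit. In CHC, $L$ is nondecreasing in every entry of $\mathcal Y$, so the test with $s=t$ works for every $\lambda'\ge\lambda$.

In ROHC, the acceptance region is convex and invariant under signed permutations in each mode. By Prékopa's theorem (Prékopa, 1973), the Gaussian measure of a translate of a convex set is log-concave in the shift. So the type II error at the signal $u_1\circ\cdots\circ u_d$ is log-concave and invariant in each $u_i$. It cannot increase when $u_i$ is replaced by a vector $u_i'\succeq u_i$.

Put $s=(1-\delta)^{4d}t$. Run the test for each of the at most $C$ tuples $(\bar v_1,\dots,\bar v_d)$ from Lemma 4(b), and reject if any of them rejects. By Lemma 4(a) and (b), every alternative satisfies $v_i\succeq(1-\delta)^2\bar v_i$ for all $i$, for some tuple. The total risk is therefore at most $C$ times (13). ∎

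### B.4. Proof of Corollary 1

By Theorem 4, it suffices to show for each $\varepsilon\in(0,1)$ that $H((1+\varepsilon)t_D)\to\infty$, and that $H((1-\varepsilon)t_D)=0$ eventually. We drop the mode index in the one-dimensional bounds, so that $w=k\log(1/\rho)$.

**Above the threshold.** For any $v\in\mathcal V_{n,k}$, we have $G_v(r)=r/2-nI(\xi;\sqrt r\,\xi+Z)$, where $I$ is mutual information. The Gaussian capacity bound gives
$$G_v(r)\ge\frac r2-\frac n2\log\Big(1+\frac rn\Big).\tag{14}$$
If $\rho\le1/2$, first revealing whether $\xi=0$ gives
$$G_v(r)\ge\frac r2-(w+k)-\frac k2\log\Big(1+\frac rk\Big).$$
Thus $G_v^*(1-\eta)\le(1+o(1))w$ for fixed $\eta>0$ as $\rho\to0$, uniformly in $v$.

For part 1, take all $q_i=1-\eta$ in (1), with $\eta$ small. For part 2, take $q_i=1-\eta$ for $i\ge2$ in (3). There $t_D=o(k_1)$, so the right side of (14) is $(1+o(1))r^2/(4n_1)$. In both cases $H((1+\varepsilon)t_D)\to\infty$.

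**Below the threshold.** Use flat vectors, and write $G$ for $G_v$ and $s=r/k$. The scalar likelihood ratio is $\ell(y)=1-\rho+\rho e^{-s/2}\cosh(\sqrt s\,y)$. We have three bounds:
$$G(r)\le k\rho(\cosh s-1),\qquad G(2w)\le k\big(1+\sqrt{2\log(1/\rho)}\big),\qquad G(r)\le e^{3s/2}\frac{r^2}{4n}.\tag{15}$$

- The first is $\mathrm{KL}\le\chi^2$.
- For the second, use $\mathbb E\log\ell(Z)\le0$ and $\ell(\sqrt s+Z)\le1+\rho e^{s/2+\sqrt s|Z|}$.
- For the third, the posterior mean of $\sqrt k\,\xi$ is $\rho e^{-s/2}\sinh(\sqrt s\,y)/\ell(y)$. Since $\ell\ge e^{-s/2}$, its second moment is at most $\rho^2e^{s/2}\sinh s\le\rho^2se^{3s/2}$. Integrate this bound on $2\rho G'(r)$.

Let $\rho\to0$ and fix $A\ge1$. The first bound gives $G(yw/2)\le y^2k\sqrt\rho$ for $y\in[0,1]$. Take $y=8Aq$, and use the second bound at $r=2w$. We obtain, eventually,
$$G^*(q)\ge Aq^2w\ \text{ for }q\le\tfrac1{8A},\qquad G^*(q)\ge qw-o(w)\ \text{ uniformly in }q.\tag{16}$$
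In particular, $G^*(q)\ge(1-o(1))q^2w$ uniformly on $[0,1]$.

For part 1, let $w_1,w_2$ be the two largest. If $\min(q_1,q_2)\le1/(8A)$ and $A$ is large, then
$$G_1^*(q_1)+G_2^*(q_2)\ge\sqrt{2Aw_1w_2}\,q_1q_2\ge\Big(\sum_iw_i\Big)\prod_iq_i.$$
Otherwise, (16) gives
$$\sum_iG_i^*(q_i)\ge(1-o(1))\sum_iq_iw_i\ge(1-o(1))\Big(\sum_iw_i\Big)\prod_iq_i.$$
Hence (1) vanishes at $t=(1-\varepsilon)t_D$.

For part 2, let $t=(1-\varepsilon)t_D=o(k_1)$ and $Q=\prod_{i\ge2}q_i$. The third bound in (15) gives, eventually,
$$G_1(tQ)\le(1-\varepsilon)Q^2\sum_{i\ge2}w_i\le\sum_{i\ge2}G_i^*(q_i).$$
So (3) vanishes. ∎
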